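# The discrete Koebe conjecture: circle packings of arbitrary planar triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangulation of a planar domain has a circle packing whose carrier is a circle domain. There is no restriction on the number of ends, and the degrees may be unbounded. He and Schramm proved this in 1993 for countably many ends. We also prove that the packing is unique when the boundary of its carrier is conformally removable. Both results are obtained by reduction to recent theorems on conformal maps. The existence proof adapts Rajala's method of controlling the limit of an exhaustion by transboundary modulus.

## 1. Introduction

A *planar triangulation* is a locally finite simplicial complex $T$ whose underlying space $|T|$ is homeomorphic to a domain in $\hat{\mathbb C}$. A *packing* of $T$ is a family $(D_v)$ of smooth closed Jordan regions with disjoint interiors, indexed by the vertices, such that $D_u\cap D_v$ is one point if $uv$ is an edge and is empty otherwise. It is a *circle packing* if the $D_v$ are round discs.

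Each face of $T$ corresponds to a triangular gap, called its *interstice*. The *carrier* is the union of the $D_v$ and the interstices. A *circle domain* is a domain whose complementary components are round discs and points.

The discrete form of Koebe's conjecture asks whether every planar triangulation has a circle packing whose carrier is a circle domain.

### Previous results

For finite $T$ this is the Koebe–Andreev–Thurston theorem [K]. For infinite $T$, compactness and the ring lemma [RS] produce some packing, but give no control of its carrier. Following Schramm's rigidity theorems [S2], He and Schramm [HS1] proved existence and uniqueness when $T$ has countably many ends. To my knowledge, existence for general $T$ has remained open.

For conformal maps, He and Schramm proved Koebe's conjecture for countably connected domains [HS1], and rigidity for circle domains whose boundary has $\sigma$-finite length [HS2]. In 2026, OpenAI proved Koebe's conjecture in full [O1], and rigidity for removable boundaries [O2]. Ntalampekos strengthened the latter result [N2]. For the related problem on convex surfaces in hyperbolic space, see [LW, Z].

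The classical passage from conformal maps to packings does not carry these results over. Koebe obtained finite packings as limits of circle domains, but roundness of the ends can be lost in a limit. Moreover, when degrees are unbounded, the ring lemma gives no quasiconformal comparison between $T$ and its packings.

### New results

**Theorem 1.** *Every planar triangulation has a circle packing whose carrier is a circle domain.*

This follows from a more general statement. Make each face of $T$ a Euclidean equilateral triangle of side $1$, and remove the closed disc $O_v$ of radius $1/4$ about each vertex $v$. The result is a planar Riemann surface $Y_T$. A *body* is a smooth, strictly convex, compact subset of $\mathbb C$ with nonempty interior.

**Theorem 2.** *Let $T$ be an infinite planar triangulation such that $Y_T$ is conformally equivalent to a circle domain. For each vertex $v$ let $Q_v$ be a body, and assume $\inf_v \operatorname{area}(Q_v)/(\operatorname{diam}Q_v)^2>0$. Then $T$ has a packing by homothetic copies of the $Q_v$ whose carrier is a circle domain.*

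Every planar Riemann surface is conformally a domain in $\hat{\mathbb C}$. So Theorem K below shows that the hypothesis on $Y_T$ always holds, and Theorem 1 follows.

A compact set $E$ is *removable* if every homeomorphism of $\hat{\mathbb C}$ that is conformal off $E$ is Möbius. Say that a circle domain *satisfies (R)* if every compact subset of the union of its one-point complementary components is removable. This holds whenever the boundary of the domain is removable.

**Theorem 3.** *Let $(D_v)$ and $(D'_v)$ be circle packings of a planar triangulation, and suppose both carriers are circle domains. If one carrier satisfies (R), then a Möbius or anti-Möbius transformation maps $D_v$ onto $D'_v$ for every $v$.*

### Results used

Besides classical function theory, we use the following.

**Theorem F** (Koebe–Andreev–Thurston for discs; Schramm [S1, S3] in general). *Let $T$ triangulate the sphere, let $aa'a''$ be a face, and let a body $Q_v$ be given for each vertex. Suppose $Q_a,Q_{a'},Q_{a''}$ are mutually tangent with disjoint interiors. Then these three extend to a packing of $T$ by homothetic copies of the $Q_v$, with all other members in the closure of the bounded gap between the three.*

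**Theorem K** ([O1]). *Every domain in $\hat{\mathbb C}$ is conformally equivalent to a circle domain.*

**Theorem R** ([N2, Theorem 1.10], extending [O2]). *Every conformal map from a circle domain satisfying (R) onto a circle domain is Möbius.*

**Theorem N** ([N1]). *Let $(U_i)$ be disjoint open Jordan regions in $\hat{\mathbb C}$. Suppose there is a constant $L$ such that each pair $U_i,U_j$ is mapped onto a pair of round discs by some $L$-quasiconformal homeomorphism of $\hat{\mathbb C}$. Then a single quasiconformal homeomorphism of $\hat{\mathbb C}$ maps every $U_i$ onto a round disc.*

The last three are quoted from recent preprints. Theorem 2 uses none of them, Theorem 1 uses K, and Theorem 3 uses R and N. Section 6 shows that Theorem 1 in turn implies K, so the discrete and continuous conjectures are equivalent.

### Method

Rajala [R] showed that uniformizing the members of an exhaustion need not give a circle domain in the limit. His remedy is to modify the exhaustion so that curves which approach a point of a given hole, while avoiding that hole, have small transboundary modulus in the sense of Schramm [S4]. This forces the limiting hole to equal the limit of the corresponding round discs.

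We use the same mechanism. Rajala relies on countability to make the sum of the diameters of the uncontrolled holes small. We instead fill the region outside a finite part of $T$ with auxiliary vertices whose *squared* diameters are controlled at every scale. The estimate in Section 4 is a discrete form of [R, §§2.3–2.4].

Distances and diameters are Euclidean, and $B(z,r)$ is an open disc. The letter $C$ denotes absolute constants.

## 2. Elementary facts about packings

**Lemma 4.** *Let $T$ be a planar triangulation.*

*(a) Deleting at most two vertices, or the three vertices of a face, leaves the graph of $T$ connected.*

*(b) Let $(D_v)$ be smooth closed Jordan regions with disjoint interiors, such that $D_u\cap D_v$ is one point for each edge $uv$. Then $(D_v)$ is a packing of $T$. Its carrier is a domain, in which the regions and interstices form a locally finite family.*

*Proof.* (a) Let $S$ be a minimal separating set with $|S|\le3$, and let $v\in S$. By minimality, $v$ has neighbours in two components of $T-S$. Its link is a cycle, so the link contains two nonconsecutive vertices of $S$. Hence $|S|=3$ and $S$ is not a face.

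(b) By smoothness, no three regions share a point. For a face $uvw$, the complement of $D_u\cup D_v\cup D_w$ has two components, each bounded by three arcs. By (a), the interiors of all other regions lie in one of these components. The other component is the interstice of $uvw$.

Let $u_1,\dots,u_k$ be the link of $v$, and let $p_i$ be the point where $D_{u_i}$ touches $D_v$. The interstice of $vu_iu_{i+1}$ borders $D_v$ along an arc from $p_i$ to $p_{i+1}$. No other region touches the interior of this arc. These $k$ arcs are therefore exactly the arcs into which the $p_i$ divide $\partial D_v$.

It follows that $D_v$ touches only its neighbours. It also follows that $D_v$, its neighbours and the $k$ interstices cover a neighbourhood of $D_v$. Interstices are open, so the carrier is open and the family is locally finite in it. The carrier is connected because $T$ is. ∎

If $T$ is finite, the carrier is the whole sphere. A path can then pass from one region to another only through a contact point or an interstice, and the three regions around an interstice are pairwise adjacent. This gives the following.

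**Chain property.** *In a packing of a triangulation of the sphere, the vertices whose regions meet a given path-connected set span a connected subgraph.*

## 3. The finite approximations

Let $T$ be as in Theorem 2, with vertex set $V$, and fix a face $aa'a''$.

### 3.1. A reference tiling

Let $\varphi$ map $Y_T$ conformally onto a circle domain. The end of $Y_T$ at $\partial O_v$ has a neighbourhood that is an annulus of finite modulus. It therefore corresponds to an isolated complementary component $P_v$, which is a nondegenerate round disc. The map $\varphi$ extends analytically to $\partial O_v$, and we extend it further by a homeomorphism $O_v\to P_v$.

Then $G=\varphi(|T|)$ is a circle domain. Normalize so that $\infty\in\operatorname{int}P_a$, and put
$$K=\hat{\mathbb C}\setminus G .$$
This is a nonempty compact subset of $\mathbb C$. For a face $t$, let $h_t=\varphi\big(t\setminus\bigcup_v\operatorname{int}O_v\big)$.

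**Lemma 5.** *If $a\notin t$ and $v\in t$, then*
$$\operatorname{diam}h_t\le C\operatorname{diam}P_v,\qquad \operatorname{diam}h_t\le C\operatorname{dist}(h_t,K).$$

*Proof.* Identify the truncated face with a fixed curvilinear hexagon $h\subset\mathbb C$, and let $N$ be its open $1/100$-neighbourhood. Unfolding the three adjacent faces defines $\varphi$ on the part of $N$ outside the three vertex discs. Extend it to the rest of $N$ by Schwarz reflection.

The three reflected pieces are mapped injectively into the interiors of the three disjoint bounded discs $P_u$, $u\in t$. We thus obtain a univalent function $N\to G\cap\mathbb C$.

By Koebe's distortion theorem, the modulus of its derivative on $h$ is comparable to a single number $\lambda_t$, with absolute constants. Hence $\operatorname{diam}h_t\le C\lambda_t$. By the one-quarter theorem, $\operatorname{dist}(h_t,K)\ge\lambda_t/C$, and the image of each circular side of $h$ has diameter at least $\lambda_t/C$. One of these images lies on $\partial P_v$. ∎

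Let $A_v$ be the image under $\varphi$ of the barycentric dual cell of $v$. These closed Jordan regions form a locally finite tiling of $G$ dual to $T$, and
$$A_v\subset\operatorname{int}\Big(P_v\cup\bigcup_{t\ni v}h_t\Big).$$
The edges of this tiling are analytic arcs. Replace them by sufficiently fine inscribed polygonal arcs. The $A_v$ are then polygons with the same properties, and $\infty\in\operatorname{int}A_a$.

If $v$ is neither $a$ nor a neighbour of $a$, Lemma 5 gives $\operatorname{diam}A_v\le C\operatorname{diam}P_v$. The discs $P_v$, $v\ne a$, are disjoint and lie in a bounded set. Therefore
$$\operatorname{diam}A_v\to0\quad\text{as $v$ leaves every finite set.}\tag{1}$$

Fix $r_0>0$ such that $A_a$ and its neighbouring tiles have distance greater than $2r_0$ from $K$. We claim that for $z\in K$ and $0<r<r_0$,
$$\sum_{v:\,A_v\cap\overline B(z,2r)\neq\emptyset}\min(\operatorname{diam}A_v,r)^2\le Cr^2.\tag{2}$$

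Indeed, suppose $A_v$ meets $\overline B(z,2r)$. Then so does $P_v$ or some $h_t$ with $v\in t$. In the latter case $\operatorname{diam}h_t\le Cr$ by Lemma 5. In both cases $P_v$ meets $\overline B(z,Cr)$. So $P_v$ contains a disc of diameter $\min(\operatorname{diam}P_v,r)$ lying in $\overline B(z,(C+1)r)$. These discs are disjoint, and comparing areas proves (2).

The constant in (2) does not depend on the degrees of $T$.

### 3.2. Completing an exhaustion

Choose finite sets $V_1\subset V_2\subset\cdots$ with union $V$, where $V_1$ contains $a$ and its neighbours.

**Lemma 6.** *There are finite tilings $\mathcal T_n$ of $\hat{\mathbb C}$ by closed Jordan regions, dual to simplicial triangulations $T_n$ of the sphere, with the following properties.*

*(i) For each $v\in V$ and all large $n$, the set $A_v$ is a tile of $\mathcal T_n$, and $v$ has the same link in $T_n$ as in $T$. The triangle $aa'a''$ is a face of every $T_n$.*

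*(ii) There is an absolute constant $C_0$ such that, for each $z\in K$ and $0<r<r_0$, and all large $n$,*
$$\sum_{X\in\mathcal T_n:\,X\cap\overline B(z,2r)\ne\emptyset}\min(\operatorname{diam}X,r)^2\le C_0r^2 .$$

*(iii) Each component $b$ of $K$ lies, for large $n$, in a tile $\beta_n(b)$. For each $z\in b$ and $r>0$ there is $s>0$ such that, for all large $n$, every tile other than $\beta_n(b)$ that meets $\overline B(z,s)$ lies in $B(z,r)$.*

*Proof.* **Construction.** Only finitely many components $b$ of $K$ have diameter at least $1/n$. Enclose each of them in the interior of a convex polygon $A_b^n$ lying in the $1/n$-neighbourhood of $b$. Choose these polygons disjoint from one another and from the $A_v$, $v\in V_n$. Call the $A_b^n$ and the $A_v$, $v\in V_n$, the *principal polygons*.

The closure of the complement of their union is a bounded polygonal set. Cut it along the lines of a square grid of mesh $\eta$, and along all lines containing a side of a principal polygon. This divides it into convex cells. Let $\Gamma$ be the plane graph formed by the vertices and edges of these cells.

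Each added line crosses $O(1/\eta)$ of the relevant grid squares. Hence, for small $\eta$, the number of cells, edges and vertices meeting a disc of radius $\rho\ge\eta$ is at most
$$C(\rho/\eta)^2+C_n/\eta,\tag{3}$$
where $C_n$ depends on $n$ but not on $\eta$. Choose $\eta=\eta_n$ so that $\eta_n\to0$ and $C_n\eta_n\to0$.

Now thicken $\Gamma$. Put a tiny disc at each vertex, and join these discs by much thinner disjoint bands along the edges. Cut the discs and bands out of the cells and principal polygons. Let $\mathcal T_n$ consist of the discs, the bands, the trimmed cells and the trimmed principal polygons.

If the thickening is thin enough, then:

- every tile is a closed Jordan region;
- at most three tiles meet at a point, and two tiles that meet do so in exactly one arc;
- every nonprincipal tile has diameter at most $2\eta_n$;
- the trimmed $A_b^n$ still contains $b$ in its interior;
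- $A_v$ is untouched if $v$ and all its neighbours lie in $V_n$.

For the second point, note that a disc or band meets each adjacent tile in one arc. The only other contacts are the common edges of two polygons $A_u,A_v$, possibly shortened at their ends. Thus the dual complex $T_n$ is a simplicial triangulation, and (i) holds.

**Proof of (ii).** The tiles coming from the $A_v$ are covered by (2). By (3), the nonprincipal tiles contribute at most $Cr^2+4C_n\eta_n$ for large $n$. Finally, $\operatorname{diam}A_b^n\le3\operatorname{diam}b$. If $A_b^n$ meets $\overline B(z,2r)$ and $1/n<r$, then $b$ meets $\overline B(z,3r)$. These components $b$ are disjoint round discs, so the area argument used for (2) bounds their contribution by $Cr^2$.

**Proof of (iii).** If $b$ is a nondegenerate disc, let $\beta_n(b)$ be the trimmed $A_b^n$. If $b$ is a point, let $\beta_n(b)$ be any tile containing it.

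Consider a tile other than $\beta_n(b)$ with diameter at least $r/2$. For large $n$ it is principal. By (1), it lies either in one of a fixed finite collection of the $A_v$, or in the $1/n$-neighbourhood of one of a fixed finite collection of components $b'\ne b$. All these $A_v$ and $b'$ have positive distance from $z$. So any sufficiently small $s<r/2$ works. ∎

We identify the vertices of $T_n$ with their tiles, and call those not in $V_n$ *auxiliary*. Each $\beta_n(b)$ is auxiliary, since it meets $K$.

## 4. Proof of Theorem 2

### Step 1. The limit packing

Translate $Q_a,Q_{a'},Q_{a''}$ so that they are mutually tangent with disjoint interiors. Assign a round disc to every auxiliary vertex. Theorem F gives packings $(D_X^n)_{X\in\mathcal T_n}$ of $T_n$ with this fixed outer triple.

All these bodies lie in a fixed bounded set, and their areas are uniformly comparable to their squared diameters. Hence
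$$\sum_{X\in\mathcal T_n}(\operatorname{diam}D_X^n)^2\le M\tag{4}$$
with $M$ independent of $n$.

Pass to a subsequence such that $D_v^n\to D_v$ in the Hausdorff metric for every $v\in V$. Each $D_v$ is a homothetic copy of $Q_v$ or a point. The interiors are disjoint, and adjacent sets touch.

Suppose some $D_v$ is a point $p$. Let $Z$ be the component containing $v$ of the subgraph spanned by the vertices with one-point limits. All vertices of $Z$ have limit $p$. Each vertex outside $Z$ adjacent to $Z$ has a nondegenerate limit containing $p$, so there are at most two such vertices. They separate $Z$ from at least one of $a,a',a''$. This contradicts Lemma 4(a).

Thus no $D_v$ is a point. By strict convexity and Lemma 4(b), $(D_v)$ is a packing of $T$. Let $\Omega$ be its carrier. It contains $\infty$, which lies in the interstice of $aa'a''$.

By (4), $\sum_v(\operatorname{diam}D_v)^2\le M$. Also, a segment from a point of an interstice to a point of $\partial\Omega$ must meet a body. Hence every $w\in\partial\Omega$ is the limit of a sequence $D_{v_k}$ with distinct $v_k$.

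### Step 2. Limits of auxiliary discs avoid $\Omega$

Mark an interior point of each $Q_u$, and so of each of its homothetic copies. Fix $v$. Join the marked points of each two consecutive neighbours of $D_v$ by two segments through their contact point. This gives a Jordan polygon $\Pi_v$.

Let $W_v$ be the component of $\hat{\mathbb C}\setminus\Pi_v$ containing $D_v$. It consists of $D_v$, the adjacent interstices, and sectors of the neighbouring bodies. The sets $W_v$ cover $\Omega$. For large $n$, define $\Pi_v^n$ and $W_v^n$ in the same way. Then $\Pi_v^n\to\Pi_v$, and $W_v^n$ meets no auxiliary disc.

Given $x\in W_v$, choose a compact connected neighbourhood of $x$ in $W_v$ that contains an interior point of $D_v$. For large $n$ it misses $\Pi_v^n$ and meets $D_v^n$, so it lies in $W_v^n$. Therefore $x$ belongs to no Hausdorff limit of auxiliary discs.

### Step 3. Matching the ends

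Fix a component $E$ of $\hat{\mathbb C}\setminus\Omega$. Consider all sequences of distinct vertices $v_k$ such that $D_{v_k}$ converges to a point of $E$. By (1) and local finiteness, each has a subsequence along which $A_{v_k}$ converges to a point of $K$. We claim that all points obtained in this way lie in one component $b$ of $K$.

Suppose two such sequences $(v_k)$ and $(v'_k)$ give points in different components. Separate these components by a Jordan curve $J\subset G$. The set $S=\{v:A_v\cap J\ne\emptyset\}$ is finite. For large $n$, the $A_v$ with $v\in S$ are the only tiles of $\mathcal T_n$ meeting $J$.

Choose a connected open neighbourhood $U$ of $E$ whose closure misses $D_v$ for all $v\in S$. Fix $k$ so large that $D_{v_k},D_{v'_k}\subset U$ and $J$ separates $A_{v_k}$ from $A_{v'_k}$.

For large $n$, a path in $U$ joins $D^n_{v_k}$ to $D^n_{v'_k}$ and avoids every $D_v^n$ with $v\in S$. By the chain property, a chain of tiles joins $A_{v_k}$ to $A_{v'_k}$ without meeting $J$. This contradiction proves the claim.

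Write $\beta_n=\beta_n(b)$, and let $B_n=D^n_{\beta_n}$. Pass to a further subsequence so that $B_n\to B_\infty$, a round disc or a point. This does not change the limit packing. By Step 2,
$$B_\infty\cap\Omega=\emptyset.\tag{5}$$

### Step 4. The modulus estimate: $\partial E\subset B_\infty$

Suppose $w\in\partial E\setminus B_\infty$. Then $w\in\partial\Omega$. Choose $\varepsilon>0$ such that $\overline B(w,2\varepsilon)$ misses $B_\infty\cup D_a$.

Take a polygonal path $\lambda$ in $\Omega\cap\mathbb C$ from $\operatorname{int}D_a$ to $B(w,\varepsilon)$. Choose a nonzero vector $e$ parallel to none of its segments. Take $e$ so short that each translate $\lambda+\tau e$, $0\le\tau\le1$, still lies in $\Omega$ and joins $D_a$ to $B(w,\varepsilon)$. Put
$$\Gamma_\tau=(\lambda+\tau e)\cup\{x:|x-w|=(1+\tau)\varepsilon\}.$$

Each $\Gamma_\tau$ is path-connected. The union of the $\Gamma_\tau$ is compact and misses $B_\infty$, so it misses $B_n$ for large $n$. Treating the circle and each segment separately, we find a constant $\Lambda$ such that
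$$\big|\{\tau\in[0,1]:\Gamma_\tau\cap D\neq\emptyset\}\big|\le \Lambda\operatorname{diam}D\tag{6}$$
for every compact $D\subset\mathbb C$.

By Steps 1 and 3, there are distinct vertices $v_k$ with $D_{v_k}\to w$ and $A_{v_k}\to z$ for some $z\in b$.

Let $N$ be any positive integer. By Lemma 6(iii), choose $r_0>r_1>\dots>r_N>0$ with the following property for $1\le j<N$ and all large $n$: every tile other than $\beta_n$ that meets $\overline B(z,2r_{j+1})$ lies in $B(z,r_j)$. The families
$$\mathcal F_j=\big\{X\in\mathcal T_n\setminus\{\beta_n\}:X\text{ meets }\{r_j\le|x-z|\le2r_j\}\big\},\qquad 1\le j\le N,$$
are then pairwise disjoint.

Fix $v=v_k$ with $A_v\subset B(z,r_N)$ and $D_v\subset B(w,\varepsilon)$. Then take $n$ large.

The tiles meeting $\overline B(z,r_N)$ span a connected subgraph of $T_n$ containing $v$ and $\beta_n$. The union of their bodies is therefore connected. It meets $B(w,\varepsilon)$, and it contains $B_n$, which lies outside $\overline B(w,2\varepsilon)$. Hence it meets every $\Gamma_\tau$.

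Let $\mathcal S_\tau$ be the set of tiles whose bodies meet $\Gamma_\tau$. We have just shown that it contains a tile meeting $\overline B(z,r_N)$. It also contains $A_a$, and it does not contain $\beta_n$. By the chain property, the union of its tiles is connected. This union therefore meets every circle about $z$ of radius between $r_j$ and $2r_j$. Consequently
$$r_j\le\sum_{X\in\mathcal F_j\cap\mathcal S_\tau}\min(\operatorname{diam}X,r_j).$$

Integrate over $\tau$ and apply (6), the Cauchy–Schwarz inequality and Lemma 6(ii):
$$r_j\le \Lambda\sum_{X\in\mathcal F_j}\min(\operatorname{diam}X,r_j)\operatorname{diam}D_X^n
\le \Lambda\sqrt{C_0}\;r_j\Big(\sum_{X\in\mathcal F_j}(\operatorname{diam}D^n_X)^2\Big)^{1/2}.$$

So each of the $N$ disjoint families $\mathcal F_j$ contributes at least $(C_0\Lambda^2)^{-1}$ to the sum in (4). Thus $N\le C_0\Lambda^2M$. Since $N$ was arbitrary, this is a contradiction.

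### Step 5. Conclusion

The set $B_\infty$ is connected, misses $\Omega$ by (5), and contains the nonempty set $\partial E$. Hence $B_\infty\subset E$.

The set $\hat{\mathbb C}\setminus B_\infty$ is connected, contains $\Omega$, and misses $\partial E$. Hence it misses $E$.

Therefore $E=B_\infty$ is a round disc or a point. Since $E$ was arbitrary, $\Omega$ is a circle domain. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Rigidity

We first recall two standard reflection arguments; compare [HS2, BKM, Y]. Write $\mu_f$ for the Beltrami coefficient of $f$.

**Lemma 7.** *Let $h$ be a quasiconformal embedding of a circle domain $X$ in $\hat{\mathbb C}$. There is a quasiconformal homeomorphism $f$ of $\hat{\mathbb C}$ such that $f(X)$ is a circle domain and $h\circ f^{-1}$ is conformal on $f(X)$.*

*If $X$ satisfies (R) and $h(X)$ is a circle domain, then $h$ extends quasiconformally to $\hat{\mathbb C}$.*

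*Proof.* The images of $X$ under the group generated by reflections in its boundary circles are disjoint. Extend $\mu_h$ invariantly to these images, and by zero elsewhere. Let $f$ solve the resulting Beltrami equation.

For each generating reflection $\rho$, the map $f\rho f^{-1}$ is anti-Möbius and fixes a Jordan curve pointwise. That curve is therefore a circle. This proves the first assertion.

Removability is invariant under quasiconformal homeomorphisms of the sphere (see [Y]). So if $X$ satisfies (R), then $f(X)$ does too. If $h(X)$ is also a circle domain, Theorem R shows that $h\circ f^{-1}$ is Möbius. ∎

**Lemma 8.** *Let $\mathcal D$ be a family of disjoint open round discs whose complement $S$ has interior points. Let $F$ be a quasiconformal homeomorphism of $\hat{\mathbb C}$ that maps each disc of $\mathcal D$ onto a round disc. If $\mu_F=0$ almost everywhere on $S$, then $F|_S$ is the restriction of a Möbius map.*

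*Proof.* Let $\mathcal G$ be the group generated by reflections in the circles bounding the discs of $\mathcal D$. It is the free product of the corresponding groups of order two. The copies $\gamma S$, $\gamma\in\mathcal G$, have disjoint interiors and are attached along circles in the pattern of a tree. In particular, $\mathcal G$ is discrete. Let $\gamma\mapsto\gamma'$ be the natural isomorphism onto the reflection group of $F(S)$.

Suppose a quasiconformal map equals $\gamma'F\gamma^{-1}$ on $\gamma S$ for all $\gamma$ in a finite subtree containing the identity. It maps each disc $\Delta$ complementary to these copies onto a round disc $\Delta'$. Redefine the map in $\Delta$ by reflecting in $\partial\Delta$ and $\partial\Delta'$. This enlarges the subtree and does not increase the dilatation.

Start from $F$ and repeat this so that every copy is eventually included. By compactness we obtain a quasiconformal map $\tilde F$ equal to $\gamma'F\gamma^{-1}$ on every $\gamma S$. Thus $\mu_{\tilde F}=0$ almost everywhere on $\bigcup_\gamma\gamma S$.

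Any other point $x$ lies in a strictly decreasing sequence of discs, each complementary to a copy of $S$. Their diameters tend to zero, since otherwise the reflections in their boundaries would converge, contradicting discreteness. The map $\tilde F$ sends each of these discs onto a round disc.

If $\tilde F$ has an invertible derivative at $x$, rescaling shows that this derivative maps a round disc onto a round disc, and so is conformal. Hence $\mu_{\tilde F}=0$ almost everywhere, and $\tilde F$ is Möbius. ∎

### Proof of Theorem 3

Let $\Omega$ and $\Omega'$ be the carriers, with $\Omega$ satisfying (R). After a reflection, we may assume that the two packings induce the same orientation on $T$. Normalize each so that $\infty$ lies in an interstice.

**Step 1. Opening the tangencies.** For each face $t$, let $M_t$ be the Möbius map sending its three contact points in the first packing to those in the second. It maps the three discs and the interstice onto their counterparts. Define $\psi=M_t$ on the closed interstice of $t$.

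If faces $t,t'$ share an edge $uv$, then $M_{t'}^{-1}M_t$ preserves both $D_u$ and $D_v$. It is therefore parabolic or the identity, and has derivative $1$ at their contact point. So $\psi:\partial D_v\to\partial D'_v$ is a piecewise Möbius $C^1$ diffeomorphism.

For a disc with centre $c$ and radius $\rho$, use the logarithmic coordinates $(s,\theta)\mapsto c+\rho e^{-s+i\theta}$. The disc is then $\{s\ge0\}$, with centre at $s=\infty$. In these coordinates the boundary map has the form $\theta\mapsto\alpha(\theta)$, where $\alpha'$ is positive and Lipschitz. Extend $\psi$ to $D_v$ by
$$(s,\theta)\longmapsto\big(s\,\alpha'(\theta),\,\alpha(\theta)\big).$$
This defines a homeomorphism $\psi:\Omega\to\Omega'$.

The derivative in $D_v$ is almost everywhere
$$\begin{pmatrix}\alpha'&s\alpha''\\0&\alpha'\end{pmatrix}.$$
So $\psi$ is $2$-quasiconformal on $\{0<s<\varepsilon_v\}$ for all sufficiently small $\varepsilon_v>0$. Put
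$$J_v=\{s\ge\varepsilon_v\}\subset D_v,\qquad X=\Omega\setminus\bigcup_vJ_v .$$

The $J_v$ are disjoint closed round discs, locally finite in $\Omega$. Hence $X$ is a circle domain with the same one-point complementary components as $\Omega$, and so it satisfies (R). Circular arcs are removable for quasiconformal maps, so $\psi$ is $2$-quasiconformal on $X$.

In the coordinates of $D'_v$,
$$J'_v:=\psi(J_v)=\{s\ge\varepsilon_v\,q(\theta)\},$$
where $q=\alpha'\circ\alpha^{-1}$ is positive and Lipschitz. The function $q$ depends on $v$ but not on $\varepsilon_v$.

**Step 2. Making the $J'_v$ round.** Let $\mathcal H$ consist of the discs $D'_u$ and the nondegenerate components of $\hat{\mathbb C}\setminus\Omega'$.

*Claim. If $\varepsilon_v$ is small enough, then for every $H\in\mathcal H\setminus\{D'_v\}$ there is a $2$-quasiconformal homeomorphism of $\hat{\mathbb C}$ that fixes $H$ pointwise and maps $J'_v$ onto a round disc in $D'_v$.*

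Work in the coordinates of $D'_v$ and write $\varepsilon=\varepsilon_v$. By local finiteness, there is $\sigma>0$ such that $\{s\ge-\sigma\}$ meets no member of $\mathcal H$ other than $D'_v$ and its neighbours. It therefore suffices to treat each of the finitely many neighbours $H$ by a map that also fixes $\{s\le-\sigma\}$.

Let $\theta_0$ be the direction in which $H$ touches $D'_v$. Let $x\in[0,\pi]$ be the angular distance from $\theta$ to $\theta_0$. Since $H$ lies beyond the common tangent line, its points satisfy $s\le\log\cos x\le-x^2/2$. Put
$$\kappa=\min\Big(\frac12,\frac{\sigma}{\pi^2}\Big),\qquad m=\kappa x^2,\qquad \ell=m+\varepsilon q,\qquad d=q(\theta_0)-q .$$
Here $m,\ell,d$ are Lipschitz functions of $\theta$.

Let $\chi(s,\theta)$ equal $0$ for $s\le-m$, equal $1$ for $s\ge\varepsilon q$, and equal $(s+m)/\ell$ in between. Define
$$g(s,\theta)=(s+\varepsilon d\chi,\ \theta).$$

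Since $|d|\le\operatorname{Lip}(q)\,x$, the arithmetic–geometric mean inequality gives
$$\frac{\varepsilon|d|}{\ell}\le\frac{\varepsilon\operatorname{Lip}(q)\,x}{\kappa x^2+\varepsilon\min q}=O(\sqrt\varepsilon),$$
uniformly in $\theta$. In the transition region,
$$\partial_s(\varepsilon d\chi)=\frac{\varepsilon d}{\ell},\qquad
\partial_\theta(\varepsilon d\chi)=\varepsilon d'\chi+\frac{\varepsilon d}{\ell}\,(m'-\chi\ell').$$
Elsewhere the derivatives are $O(\varepsilon)$. So $\varepsilon d\chi$ has Lipschitz constant $O(\sqrt\varepsilon)$ on the $(s,\theta)$-cylinder.

For small $\varepsilon$, the map $g$ is therefore a $2$-quasiconformal homeomorphism of the cylinder, and hence of the sphere. It fixes $H$ and $\{s\le-\sigma\}$. It maps $J'_v$ onto the round disc $\{s\ge\varepsilon q(\theta_0)\}$. This proves the claim.

Choose all $\varepsilon_v$ accordingly. Given $u\ne v$, compose the map for $J'_v$ that fixes $D'_u$ with the map for $J'_u$ that fixes $D'_v$. The composition is $4$-quasiconformal and makes both regions round. A pair consisting of $J'_v$ and a disc component of $\hat{\mathbb C}\setminus\Omega'$ is handled by the claim directly. Two such disc components are already round.

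Theorem N now gives a quasiconformal homeomorphism $\Phi$ of the sphere such that $\Phi(\psi(X))$ is a circle domain.

**Step 3. Conclusion.** By Lemma 7, $\Phi\circ\psi|_X$ extends quasiconformally to the sphere. Hence $\psi|_X$ has a quasiconformal extension $F$.

The domain $X$ contains all the closed interstices. So $F(D_v)=D'_v$ for every $v$, and $F(\Omega)=\Omega'$. In particular, $F$ maps the disc components of $\hat{\mathbb C}\setminus\Omega$ onto round discs.

Let $\mathcal D$ consist of the interiors of these components and of the $D_v$. Its complement $S$ is the union of the interstices, countably many circles, and the Borel set $Z$ of one-point components of $\hat{\mathbb C}\setminus\Omega$.

A compact set of positive area is not removable, by the measurable Riemann mapping theorem. So (R) and inner regularity show that $Z$ has area zero. Since $F$ is Möbius on each interstice, $\mu_F=0$ almost everywhere on $S$.

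By Lemma 8, $F$ agrees on $S$ with a single Möbius map. This map sends each $D_v$ onto $D'_v$. ∎

## 6. The converse implication

For completeness we give the standard argument that Theorem 1 implies Theorem K.

Let $U\subset\mathbb C$ be a domain. It has a straight-line triangulation $T$ with angles bounded below: subdivide a Whitney decomposition, or use a lattice if $U=\mathbb C$. In particular, $T$ has bounded degree.

Take a circle packing of $T$, with the same orientation, whose carrier $\Omega$ is a circle domain. Normalize so that $\infty\notin\Omega$. By the ring lemma [RS], the triangles spanned by the centres also have angles bounded below. The piecewise affine map $\Omega\to U$ is therefore quasiconformal. By the first part of Lemma 7, $U$ is conformally equivalent to a circle domain.

Together with Theorem 2, this shows that the discrete and continuous Koebe conjectures are equivalent, without using Theorems K, R or N.
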